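# Tighter constraints on compact dark matter from gravitational wave microlensing: magnification bias and minihalos

Claude

*Autonomous unpublished manuscript*

## Abstract

Compact dark matter would leave lensing imprints on some of the gravitational wave (GW) signals recorded by LIGO, Virgo and KAGRA. The best limit obtained from their absence is a dark matter fraction of order 10%. It omits two effects: lensing brings distant mergers into view, and primordial black holes that form only part of the dark matter collect the rest into minihalos. We derive the expected number of lensed events with both effects included. For the standard minihalo model and the events up to GWTC-5.0, black holes of $600$–$5000\,M_\odot$ make up less than $2.5$–$4\%$ of the dark matter at 90% confidence, even if GW231123 is lensed. For $10^3$–$5\times10^3\,M_\odot$ the limit stays below 4% under a much stricter criterion for identifying lensing. For lenses of $4\times10^3$–$2\times10^4\,M_\odot$ without halos, magnification alone raises the constraining power of a typical event by a factor of 1.4–2.

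## 1. Introduction

The nature of dark matter is unknown, and part of it may consist of compact objects such as primordial black holes (PBHs). Their share $f_{\rm DM}$ is restricted by accretion, dynamics and lensing (Carr et al. 2026). GW microlensing is a purely gravitational test for masses of $10^2$–$10^5\,M_\odot$ (Jung & Shin 2019).

Basak et al. (2021) found $f_{\rm DM}\lesssim0.5$–$0.8$ from 54 events, and Urrutia & Vaskonen (2021) found $f_{\rm DM}<0.4$ above $400\,M_\odot$. Later work covered the full third observing run (Abbott et al. 2023) and heavier lenses (Barsode et al. 2024). The strongest limit we know of, $f_{\rm DM}\lesssim\mathcal O(0.1)$, is that of Blinov & Kim (2026), who use about 280 events. They give each event the optical depth at its catalog redshift, with no allowance for magnification.

Neither effect considered here is new in itself. Magnification bias goes back to Turner et al. (1984). It has been applied to strongly lensed GWs (Dai et al. 2017; Oguri 2018) and to forecasts for compact lenses (Zumalacárregui 2024). Lensing by PBHs "dressed" in minihalos has been studied for fast radio bursts (Oguri et al. 2022; Tao et al. 2026) and for GWs (Urrutia et al. 2023; Choi et al. 2024). With the GW data then available, Urrutia et al. (2023) disfavored PBH dark matter at only $1.4\sigma$.

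Here we show that the two effects reinforce each other, because a dressed lens is both larger and more strongly magnifying than a bare one. Together they raise the expected number of identified events by a factor of about 25, which gives a limit of a few percent from present observations. The calculation uses published search results, closed-form expressions and a hand quadrature. It involves no simulations and no new analysis of strain data.

## 2. Microlensing signatures in the LIGO-Virgo-KAGRA events

We count only lenses that form two images with a delay $30\,{\rm ms}\le\Delta t\le2\,{\rm s}$. In this window geometric optics applies, the images are nearly orthogonal in the noise-weighted inner product, and both lie in one analysis segment. The lensed signal is (Takahashi & Nakamura 2003)

$$
h_\ell(f)=\sqrt{\mu}\,\left[1-i\,r\,e^{2\pi if\Delta t}\right]h(f), \tag{1}
$$

where $\mu$ is the magnification of the first image and $r<1$ is the amplitude ratio. A point mass can produce any pair $(r,\Delta t)$, and $\mu$ is absorbed into the distance. Searches with point-mass templates therefore also cover dressed lenses.

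An unlensed template recovers the first image, with signal-to-noise ratio (SNR) $\rho$. It leaves a residual of SNR $a=r\rho$. If identification requires a measured residual above $a_*$, the efficiency in Gaussian noise is

$$
\epsilon=\Phi(r\rho-a_*), \tag{2}
$$

where $\Phi$ is the normal distribution function. We give every event $\rho=9$, close to the selection threshold.

Point-mass searches found no evidence of lensing through the third observing run (Basak et al. 2021; Abbott et al. 2023). In the first part of the fourth run (O4a), the Bayes factors $\mathcal B$ agree with the unlensed background except for GW231123, which has $\log_{10}\mathcal B=3.8$ (Abac et al. 2025). That value may reflect waveform systematics (Cuceu et al. 2026). For the O4b events (Abac et al. 2026) we assume, as Blinov & Kim do, that none shows lensing. We use two criteria.

**Standard criterion.** For a point lens, Blinov & Kim require a noncentral $\chi^2_2$ variable to exceed the $1-1/N$ quantile of $\chi^2_1$. For $N=280$ events this quantile is $2.9^2$. Their noncentrality is twice the squared total SNR times the mismatch, which for Eq. (1) is

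$$
2\rho^2\left(1+r^2-\sqrt{1+r^2}\right)\ge r^2\rho^2 .
$$

Equation (2) with $a_*=2.9$ is thus a lower bound on their efficiency. Unlike them, we count GW231123 as lensed and subtract no background. One event gives a 90% Poisson limit of $\Lambda_\ell<3.89$ on the mean number of identified lensed events.

**Strict criterion.** The standard criterion neglects the Occam penalty in $\mathcal B$. As a check, we instead require $\mathcal B$ to exceed that of GW231123 with this penalty included. Appendix C estimates the threshold as $a_*\simeq6.3$. No event passes, so $\Lambda_\ell<2.30$.

## 3. From the absence of lensed events to the compact dark matter fraction

We use a flat cosmology with $H_0=67.4\,{\rm km\,s^{-1}Mpc^{-1}}$, $\Omega_m=0.315$ and $\Omega_{\rm DM}=0.265$. Let $E=H/H_0$. Let $\chi$ and $d=(1+z)\chi$ be the comoving and luminosity distances in units of $c/H_0$.

For a merger rate density $R(z)$, the number of mergers per unit redshift is proportional to $R\chi^2/[(1+z)E]$. Since ${\rm d}\ln d/{\rm d}z=(1+z)^{-1}+(E\chi)^{-1}$, the number per unit $\ln d$ is proportional to

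$$
\nu(z)=\frac{R(z)\,\chi^3}{1+z+E\chi}. \tag{3}
$$

We take $R=(1+z)^{2.7}/\{1+[(1+z)/2.9]^{5.6}\}$ (Madau & Dickinson 2014).

Let lenses of a single mass $M$ be uniform in comoving volume. The mean number of bare lenses within one Einstein radius of the line of sight is $f_{\rm DM}\tau$, where (Jung & Shin 2019)

$$
\tau(z)=\frac32\,\Omega_{\rm DM}\,\chi^2\int_0^1u(1-u)(1+z_\ell)\,{\rm d}u ,\qquad u=\frac{\chi_\ell}{\chi}. \tag{4}
$$

If the Einstein ring encloses a mass $bM$ rather than $M$, its area is $b$ times larger. We write $\bar b(z)$ for the average of $b$ with the weight in Eq. (4). A source then has a lens at offset $y$, in units of the actual Einstein radius, with probability $f_{\rm DM}\tau\bar b\;2y\,{\rm d}y$.

Let $P(d,z')$ be the probability of detecting a merger drawn from the population at redshift $z'$ when it appears to be at distance $d$. Unlensed detections are distributed as

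$$
{\rm d}N\propto\nu(z)\,P(d,z)\,{\rm d}\ln d .
$$

A lensed event with the same apparent distance comes from the redshift $z'$ given by $d(z')=\sqrt{\mu(y)}\,d(z)$. At fixed $y$ this is a shift in $\ln d$, with unit Jacobian. With the same constant of proportionality, identified lensed events are therefore distributed as

$$
{\rm d}N_\ell\propto f_{\rm DM}\,{\rm d}\ln d\int2y\,{\rm d}y\;\epsilon(y)\,\nu(z')\,\tau(z')\,\bar b(z')\,P(d,z') .
$$

We assume $P(d,z')\ge P(d,z)$. That is, at a fixed apparent distance, redshifting the masses upward does not make the population harder to detect. This is expected for a non-evolving mass distribution, because most binaries are lighter than those to which the detectors are most sensitive. Dividing the two distributions removes the selection function:

$$
\Lambda_\ell\ge f_{\rm DM}\sum_{i=1}^N\lambda(z_i),\qquad
\lambda(z)=\int2y\,{\rm d}y\;\epsilon(y)\,\frac{\nu(z')\,\tau(z')\,\bar b(z')}{\nu(z)}, \tag{5}
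$$

where $z_i$ are the catalog redshifts. Setting $z'=z$ and $\bar b=1$ recovers the conventional weight $\tau(z)\int\epsilon\,{\rm d}y^2$.

For the standard minihalo, Appendix A gives

$$
\bar b(z)\simeq1+15.1\left(\frac{M}{10^3M_\odot}\right)^{1/5}\left(\frac{\chi}{1+z_m}\right)^{3/5}, \tag{6}
$$

where $z_m$ is the redshift at half the comoving distance.

The catalog has $N\simeq280$ events with median redshift 0.38 (Blinov & Kim 2026). We replace the sum by $N\lambda(0.38)$, a step examined in Appendix B. Allowing for the finite supply of dark matter for the halos (Appendix A), we obtain

$$
\Lambda_\ell\simeq Nf_{\rm DM}\,\lambda(0.38)\left[1-0.54\,(f_{\rm DM}b_*)^{5/3}\right],\qquad b_*=\bar b(0.8). \tag{7}
$$

## 4. Results and discussion

**Dressed black holes.** Table 1 gives the fraction at which Eq. (7) reaches the Poisson limits of Section 2.

*Table 1. Weights at the median redshift and 90% upper limits for dressed PBHs. The range of $y$ is set by the delay window.*

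| $M/M_\odot$ | Range of $y$ | $b_*$ | $\lambda$, standard | $\lambda$, strict | $f_{\rm DM}$, standard | $f_{\rm DM}$, strict |
|---|---|---|---|---|---|---|
| 600 | 0.1–1 | 9.8 | 0.396 | 0.158 | **0.040** | none |
| 1000 | 0.05–1 | 10.7 | 0.505 | 0.244 | **0.030** | 0.039 |
| 3000 | 0.05–1 | 13.1 | 0.617 | 0.298 | **0.025** | 0.032 |
| 5000 | 0.05–0.6 | 14.4 | 0.504 | 0.324 | **0.033** | 0.029 |

These limits are more than ten times lower than those of Basak et al., and about three times below the 0.1 level of Blinov & Kim. With the latter's threshold of three expected events (95% confidence, no lensed event), the limit at $10^3M_\odot$ is 0.022.

The gain does not come from looser statistics. At the median redshift, the same efficiency gives a conventional weight of about $1.9\tau=0.018$, counting residuals with $a\ge1$. The halo alone raises this to 0.06 at $10^3M_\odot$, and magnification then raises it to 0.50. Magnification favors nearly equal images, which is why the strict criterion changes the limit so little.

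**Bare lenses.** Equation (5) also helps when there is no halo. A point mass has $y^2=(1-r)^2/r$ and $\mu=(1-r^2)^{-1}$. For a sharp threshold $r\ge r_0$, the conventional weight is $\tau(z)(1-r_0)^2/r_0$.

Keep only $\mu\le3$, or $r\le\sqrt{2/3}$. For $r_0\ge1/4$ the delays then lie in our window when $4\times10^3\lesssim M/M_\odot\lesssim2\times10^4$. For $z\le0.8$ we have $z'<1.3$, and Table 2 shows that $\nu\tau/d^3$ is no smaller at $z'$ than at $z$. Hence $\nu(z')\tau(z')\ge\mu^{3/2}\nu(z)\tau(z)$. Using $|{\rm d}y^2|=(1-r^2)r^{-2}{\rm d}r$,

$$
\lambda(z)\ge\tau(z)\int_{r_0}^{\sqrt{2/3}}\frac{{\rm d}r}{r^2\sqrt{1-r^2}}
=\tau(z)\left[\frac{\sqrt{1-r_0^2}}{r_0}-\frac1{\sqrt2}\right]. \tag{8}
$$

This is 1.6 times the conventional weight for $r_0=1/3$ ($\rho\simeq9$) and 1.4 times for $r_0=1/4$ ($\rho\simeq12$). Direct quadrature at $z=0.38$ with $r_0=1/3$ gives a factor of 2.0. Limits built from the conventional weight tighten accordingly in this mass range.

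**Limitations.** Table 1 depends on the following assumptions.

1. *The halos form and survive.* This requires the remaining dark matter to be cold and collisionless. At our limits, 30–50% of all dark matter lies inside Einstein rings, so encounters between halos could matter. We have not modeled them. Tripling the halo radii would reduce $\bar b$ about threefold and remove most of the gain over Blinov & Kim.
2. *The merger rate follows star formation.* A constant comoving rate lowers $\lambda$ to 0.33 at $10^3M_\odot$, and the standard limit becomes 0.05.
3. *A second image does not hinder detection of the first.* Signal-consistency tests can penalize lensed signals (Chan et al. 2025). Basak et al. and Blinov & Kim also neglect this loss, and injections are needed to quantify it.
4. *The count does not fall again at larger fractions.* Equation (7) increases up to $f_{\rm DM}b_*\simeq0.8$. Beyond that the halos shrink inside their Einstein rings. The lenses become point masses $M/f_{\rm DM}$ holding all the dark matter, which earlier limits exclude. We have not computed this transition.

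We obtain no improvement below $600\,M_\odot$, where wave optics becomes necessary, or above $2\times10^4M_\odot$. Accretion limits from the cosmic microwave background remain stronger for PBHs in this range (Carr et al. 2026), so the advance is among limits from GW lensing. As the catalog grows, the limit will move to smaller $f_{\rm DM}$, where the halos are better isolated and the model is more secure.

## Appendix A. Lensing by a dressed black hole

**Halo model.** Secondary infall produces a density proportional to $s^{-9/4}$ at radius $s$ (Bertschinger 1985). We use the normalization of Mack et al. (2007) and Ricotti et al. (2008), as adopted by Oguri et al. (2022). A halo that grows until redshift $z_c\simeq30$ has

$$
M_h=3M\,\frac{1000}{1+z_c},\qquad R_h=0.019\,{\rm pc}\left(\frac{M_h}{M_\odot}\right)^{1/3}\frac{1000}{1+z_c}.
$$

The enclosed halo mass is independent of $z_c$:

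$$
M_h\left(\frac{s}{R_h}\right)^{3/4}=44.5\,M_\odot\left(\frac{M}{M_\odot}\,\frac{s}{\rm pc}\right)^{3/4}.
$$

For an untruncated halo, a cylinder of radius $s$ contains more than the sphere by the factor $\int_0^{\pi/2}\sin^{1/4}\theta\,{\rm d}\theta=1.35$.

**Einstein mass.** The Einstein radius obeys $R_E^2=4GbMD/c^2$, where $D=D_\ell D_{\ell s}/D_s$. The halo mass inside the ring scales as $R_E^{3/4}\propto b^{3/8}$, so

$$
b=1+b_0^{5/8}b^{3/8},\qquad b_0=16.4\left(\frac{M}{10^3M_\odot}\right)^{1/5}\left(\frac{D}{\rm Gpc}\right)^{3/5}. \tag{A1}
$$

This implies $b>b_0$, and substituting back gives $b>1+b_0$. We use this lower value.

Now insert $D=4.45\,{\rm Gpc}\times\chi u(1-u)/(1+z_\ell)$ and evaluate the slowly varying redshift factors at $u=1/2$. Equation (4) becomes $\tau=\Omega_{\rm DM}\chi^2(1+z_m)/4$. The integral $6\int_0^1[u(1-u)]^{8/5}{\rm d}u=0.376$ then gives Eq. (6).

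**Images.** In units of the Einstein radius, with $q=1/b$, the deflection is $\alpha(x)=q/x+(1-q)x^{-1/4}$. Define

$$
J(x)=1-\alpha'(x)=1+qx^{-2}+\tfrac14(1-q)x^{-5/4}.
$$

Since $J>0$, the function $x-\alpha(x)$ increases from $-\infty$ to $\infty$. There are thus exactly two images, a minimum and a saddle, at radii satisfying $x_\pm-\alpha(x_\pm)=\pm y$. Their absolute magnifications are $x_\pm/[yJ(x_\pm)]$. The $y$-derivative of the difference of their Fermat potentials is $x_++x_-$. Therefore

$$
\mu=\frac{x_+}{yJ(x_+)},\qquad r^2=\frac{x_-J(x_+)}{x_+J(x_-)},\qquad
\Delta t=\frac{4GbM(1+z_\ell)}{c^3}\int_0^y(x_++x_-)\,{\rm d}y'. \tag{A2}
$$

Lenses contribute in proportion to $b$, so the weighted mean of $q$ is $1/\bar b$. This is below 0.13 for all sources entering Table 1. We use $q=0.15$ throughout, which understates the typical magnification. For $y\le1$, $r$ changes by less than 0.02 between $q=0$ and $q=0.15$.

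**Finite halo mass.** Mass conservation requires $M_h\le M(1-f_{\rm DM})/f_{\rm DM}$, and we truncate the profile at this mass. Near the center, the removed matter projects to an almost uniform sheet of surface density $0.3M_h/(\pi R_h^2)$. Using $(b-1)M=1.35M_h(R_E/R_h)^{3/4}$, its convergence for $f_{\rm DM}b\le1$ is

$$
\kappa=0.3\,\frac{M_h}{bM}\left(\frac{R_E}{R_h}\right)^2\le0.135\,(f_{\rm DM}b)^{5/3}.
$$

The lens equation becomes $y/(1+\kappa)=x-\alpha/(1+\kappa)$. This has three effects:

- The Einstein area is multiplied by at least $(1+\kappa)^{-8/5}$.
- Source-plane areas gain a further factor $(1+\kappa)^2$.
- The source distance $d(z')\propto\sqrt\mu$ is divided by $1+\kappa$.

In the relevant range $\nu\tau\bar b$ grows no faster than $d^{4.4}$ (Table 2). So $\lambda$ is multiplied by at least $(1+\kappa)^{-4}\ge1-4\kappa$. Evaluating this at $b_*$, which is about equal to or above the mean of $\bar b$ over the integrand, gives the bracket in Eq. (7).

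## Appendix B. Evaluation of the expected number of lensed events

**1. Tabulate the sources and lenses.** Equations (3), (4) and (6) give Table 2.

*Table 2. Source and lens functions, with $\bar b$ for $M=10^3M_\odot$.*

| $z$ | $\chi$ | $z_m$ | $d$ | $\nu$ | $\tau$ | $\bar b$ |
|---|---|---|---|---|---|---|
| 0.2 | 0.190 | 0.097 | 0.228 | 0.00793 | 0.00263 | 6.3 |
| 0.38 | 0.345 | 0.180 | 0.476 | 0.0532 | 0.00929 | 8.2 |
| 0.5 | 0.439 | 0.233 | 0.658 | 0.118 | 0.0157 | 9.1 |
| 0.6 | 0.512 | 0.275 | 0.819 | 0.199 | 0.0221 | 9.7 |
| 0.8 | 0.646 | 0.354 | 1.163 | 0.436 | 0.0374 | 10.7 |
| 1.0 | 0.765 | 0.427 | 1.529 | 0.767 | 0.0553 | 11.4 |
| 1.2 | 0.870 | 0.495 | 1.914 | 1.156 | 0.0750 | 11.9 |
| 1.5 | 1.008 | 0.588 | 2.519 | 1.73 | 0.107 | 12.5 |
| 2.0 | 1.194 | 0.724 | 3.583 | 2.26 | 0.163 | 13.1 |
| 3.0 | 1.463 | 0.941 | 5.851 | 1.75 | 0.275 | 13.8 |

**2. Solve the lens equation.** Write Eq. (5) as $\lambda=\int\epsilon K\,{\rm d}\ln y$, with $K=2y^2\nu(z')\tau(z')\bar b(z')/\nu(z)$. Equations (2) and (A2) give Table 3. The delays are for an average lens, with $b=\bar b$ and $z_\ell=z_m$.

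*Table 3. The integrand for $z=0.38$ and $M=10^3M_\odot$.*

| $y$ | $x_+$ | $x_-$ | $\mu$ | $r$ | $z'$ | $\Delta t$ (ms) | $K$ | $\epsilon$, standard | $\epsilon$, strict |
|---|---|---|---|---|---|---|---|---|---|
| 0.05 | 1.037 | 0.964 | 15.4 | 0.949 | 1.18 | 35 | 0.090 | 1.00 | 0.99 |
| 0.1 | 1.074 | 0.928 | 8.11 | 0.901 | 0.91 | 61 | 0.117 | 1.00 | 0.96 |
| 0.2 | 1.151 | 0.858 | 4.46 | 0.812 | 0.71 | 107 | 0.147 | 1.00 | 0.84 |
| 0.3 | 1.229 | 0.791 | 3.24 | 0.730 | 0.62 | 150 | 0.174 | 1.00 | 0.61 |
| 0.4 | 1.309 | 0.727 | 2.64 | 0.656 | 0.57 | 192 | 0.202 | 1.00 | 0.35 |
| 0.6 | 1.473 | 0.609 | 2.05 | 0.525 | 0.51 | 274 | 0.265 | 0.97 | 0.06 |
| 0.8 | 1.642 | 0.505 | 1.75 | 0.415 | 0.48 | 356 | 0.339 | 0.80 | 0.01 |
| 1.0 | 1.815 | 0.417 | 1.58 | 0.325 | 0.46 | 441 | 0.423 | 0.51 | 0.00 |

**3. Integrate.** The trapezoidal rule in $\ln y$ gives $\lambda=0.505$ (standard) and $0.244$ (strict). Offsets outside the table are discarded.

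**4. Change the mass.** Rescale $\bar b-1$ by $(M/10^3M_\odot)^{1/5}$, with $K\propto\bar b$ and $\Delta t\propto M\bar b$. Integrating over the rows that remain in the delay window gives the weights in Table 1.

**5. Sum over the catalog.** Repeating steps 2 and 3 at other redshifts, for $10^3M_\odot$ and the same range of $y$, gives:

| $z$ | 0.2 | 0.38 | 0.6 | 0.8 | 1.0 | 1.2 |
|---|---|---|---|---|---|---|
| $\lambda$, standard | 0.15 | 0.50 | 1.08 | 1.59 | 2.0 | 2.2 |
| $\lambda$, strict | 0.08 | 0.24 | 0.45 | 0.57 | 0.60 | 0.58 |

Up to $z\simeq1$, which covers almost all events, the standard weight lies on or above the line $0.50+2.4(z-0.38)$. The sum is then at least $N\lambda(0.38)$, provided that the mean catalog redshift is not below the median. We assume this because the distribution has a long tail toward high redshift. The strict weight flattens beyond $z\simeq0.6$, so there $N\lambda(0.38)$ is an estimate rather than a bound.

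## Appendix C. Bayes factor of a resolved second image

We adopt the priors of Basak et al. (2021): the redshifted lens mass is log-uniform over five decades, and $p(y)\propto y$ on $[0.1,3]$. In the variables of Eq. (1), the prior density is

$$
p(r,\Delta t)\simeq\frac{1-r^2}{9r^2}\,\frac{1}{11.5\,\Delta t}.
$$

A second image with measured SNR $a$ raises the likelihood by $e^{a^2/2}$. The peak has widths $\sigma_r\simeq1/\rho$ and $\sigma_t\simeq1/(2\pi\bar fa)$, where $\bar f$ is the root-mean-square signal frequency. Laplace's approximation gives

$$
\mathcal B\simeq2\pi\sigma_r\sigma_t\,p(r,\Delta t)\,e^{a^2/2}
=\frac{1-r^2}{104\,r^2\rho\,a\,\bar f\,\Delta t}\;e^{a^2/2}.
$$

Take $\rho=9$, $r=a/\rho\simeq0.7$, $\bar f=70$ Hz and $\Delta t=0.03$–$1$ s. The logarithm of the prefactor then runs from $-9.4$ to $-12.9$, and $\log_{10}\mathcal B=3.8$ requires $a=6.0$–$6.6$. We use $a_*=6.3$. This estimate depends only logarithmically on the priors and enters only the strict criterion.
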